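# The spark product is Beilinson's product: a proof by deleting the intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao proved that Beilinson's product on the Deligne cohomology of a complex manifold is computed by an explicit product of sparks, given either by currents or by Čech–de Rham cochains. We give a short proof of both versions. After deleting a polyhedron too small to affect the product, two current sparks can be given disjoint singular supports. Their product then comes from a pairing of complexes of sheaves that extends Beilinson's.

## 1. Introduction

A spark is a solution of $da=e-r$ with $e$ a smooth form and $r$ integral. The main theorem of Hao's paper [H, Theorems 6.6 and 6.9–6.11] says that Deligne classes are represented by sparks, and that Beilinson's product is given by
$$a\wedge f+(-1)^k\,r\wedge b,\qquad\text{where } da=e-r,\quad db=f-s,\quad k=\deg e .$$
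For currents, this is the product of Harvey, Lawson and Zweck [HLZ]. The difficulty is that the wedge product of currents is only partially defined, so the formula is not a morphism of sheaves.

**Known proofs.** Hao develops three truncated spark complexes. He compares the Čech formula with Beilinson's through an explicit coboundary [H, Lemma 6.12]. He then passes to currents using [H1, Theorem 4.5], whose proof applies transversality to homotopies in a Čech–current double complex.

The shortest alternative I know combines Beilinson's product on a cone ([B], [EV, §3]) with uniqueness of the product on differential characters. Simons and Sullivan [SS, Theorem 1.2] prove uniqueness using manifold models of Eilenberg–MacLane spaces. Bär and Becker [BB] prove it using the Künneth theorem. To apply either result, one must construct pull-backs of current sparks along arbitrary smooth maps. One must also show that the product and the comparison with sheaf cohomology respect these pull-backs.

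**What is new.** We show that the product of current sparks is determined by two properties: it commutes with restriction to open sets, and it is given by the formula above when the singular supports are disjoint. The resulting proof of Hao's theorem only ever multiplies a current by a smooth form. It needs no slicing, pull-backs, classifying spaces, Künneth theorem or Čech–current complex, and it uses no result of [H] or [H1].

Lemma 1 below is a form of Beilinson's cone product, and I claim no novelty for it. The new argument is Lemmas 2 and 3. Two of its ideas have precedents. Separating two supports off their intersection occurs in Burgos's product of Green forms [Bu]. Evaluating a character on cycles that avoid a singular set goes back to Cheeger [C].

## 2. The theorem

Let $X$ be any complex manifold, of real dimension $n$. Let $\Omega\subset\mathcal E$ be the complexes of sheaves of holomorphic and of smooth complex-valued forms, and let $F^p$ be the Hodge filtration. As in Hao's spark complexes, $p,q\ge1$. Deligne cohomology $H^k_{\mathcal D}(X,\mathbb Z(p))$ is the hypercohomology of
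$$\mathbb Z(p)=(\mathbb Z\to\Omega^0\to\dots\to\Omega^{p-1}),$$
with $\mathbb Z$ in degree $0$. It vanishes for $k=0$, so we take degrees $k,l\geq 1$. Beilinson's product is induced by the pairing $\mathbb Z(p)\otimes\mathbb Z(q)\to\mathbb Z(p+q)$ given by
$$u\cup v=\begin{cases}uv&\text{if }\deg u=0,\\ u\wedge dv&\text{if }\deg u>0\text{ and }\deg v=q,\\ 0&\text{otherwise.}\end{cases}$$

### The two models

Let $\mathcal I\subset\mathcal C$ be either of the following pairs of complexes of sheaves.

* **Currents.** $\mathcal C$ consists of the currents and $\mathcal I$ of the locally integrally flat currents.
* **Čech.** For a fixed good cover of $X$, $\mathcal C$ is the sheaf of Čech–de Rham cochains and $\mathcal I$ is the sheaf of integral Čech cochains. With the total differential $d$ and the usual cup product, $\mathcal C$ is a differential graded algebra with subalgebras $\mathcal I$ and $\mathcal E$.

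We write wedge products and Čech cup products by juxtaposition. We use three standard facts.

**(F1)** The inclusions $\mathbb Z\subset\mathcal I$, $\mathbb C\subset\Omega$ and $F^i\Omega\subset F^i\mathcal E\subset F^i\mathcal C$, for $i\ge0$, are quasi-isomorphisms. Global sections compute the hypercohomology of $\mathcal I$ and of every bounded-below complex of fine sheaves. (These are the Poincaré and Dolbeault lemmas and Leray's theorem. For integrally flat currents see [F, §4.4] and [HLZ].)

**(F2)** A pairing of bounded-below complexes of sheaves induces a cup product on hypercohomology. This product is natural for morphisms of pairings and for restriction to open sets. On classes of global cocycles it is given by the pairing itself [Br, §1.3].

**(F3)** Fix a smooth triangulation of $X$, or its dual cell decomposition. Every closed locally integrally flat current of degree $k$ is homologous, within $\mathcal I(X)$, to a locally finite cellular $(n-k)$-cycle. (This is Poincaré duality.)

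### Sparks

For a subcomplex $\mathcal F\subset\mathcal E$ of fine sheaves, put
$$\mathcal S(\mathcal F)^k=\mathcal I^k\oplus\mathcal F^k\oplus\mathcal C^{k-1},\qquad D(r,e,a)=(-dr,\,-de,\,da-e+r).$$
Let $\mathcal A(\mathcal F)\subset\mathcal S(\mathcal F)$ be the subcomplex obtained by replacing $\mathcal I$ with $\mathbb Z$ (in degree $0$) and $\mathcal C$ with $\mathcal E$. By (F1) and the five lemma, this inclusion is a quasi-isomorphism, and global sections of $\mathcal S(\mathcal F)$ compute its hypercohomology.

A *spark* of degree $k$ is a global $k$-cocycle $x=(r,e,a)$ of $\mathcal S(\mathcal E^{\ge k})$. Thus $r$ and $e$ are closed and $da=e-r$. Sparks modulo the coboundaries $(-dt,0,dc+t)$ form the group
$$\hat H^k(X)=\mathbb H^k(X,\mathcal S(\mathcal E^{\ge k}))=\mathbb H^k(X,\mathcal A(\mathcal E^{\ge k})).$$
Hao gives this group degree $k-1$. The last expression identifies the groups of the two models. The classes with $e\in F^p$ form the subgroup
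$$\hat H^k_p(X)=\mathbb H^k(X,\mathcal S(F^p\mathcal E^{\ge k})).$$

Next put
$$\mathcal G(p)^k=\mathcal I^k\oplus(\mathcal C/F^p\mathcal C)^{k-1},\qquad D(r,a)=(-dr,\,da+r).$$
By (F1), the inclusion $\mathbb Z(p)\subset\mathcal G(p)$ identifies Deligne cohomology with the cohomology of the global sections of $\mathcal G(p)$. This is Hao's presentation of Deligne classes by sparks of level $p$. The chain map
$$\Pi_p:\mathcal S(F^p\mathcal E)\to\mathcal G(p),\qquad (r,e,a)\mapsto(r,\ a\bmod F^p),$$
induces a homomorphism $\Pi_p:\hat H^k_p(X)\to H^k_{\mathcal D}(X,\mathbb Z(p))$.

### The product

For $x=(r,e,a)$ of degree $k$ and $y=(s,f,b)$, set
$$xy=\bigl(rs,\ ef,\ af+(-1)^k\,rb\bigr).\tag{1}$$
In the Čech model this is always defined.

For currents, let $\operatorname{sing}x$ be the closed set of points at which the germ of $x$ is not in $\mathcal A$. For a spark, this is the union of $\operatorname{supp}r$ and the singular support of $a$. If $\operatorname{sing}x\cap\operatorname{sing}y=\emptyset$, then (1) is defined: locally, each product has a smooth factor, and $rs$ has an integer factor.

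The product $*$ of [HLZ, Proposition 3.1 and Theorem 3.5] is defined by $[x]*[y]=[xy]$ for *good* representatives, meaning ones that meet properly. They show that good representatives exist and that the class is independent of their choice. We need this only as the definition of $*$. Wedge products are local, and representatives whose singularities do not meet are good. Hence $*$ has the following two properties, on every open subset of $X$.

* **(L1)** It commutes with restriction to open subsets.
* **(L2)** $[x]*[y]=[xy]$ whenever $\operatorname{sing}x\cap\operatorname{sing}y=\emptyset$.

**Theorem.**

1. *In both models, $\Pi_p:\hat H^k_p(X)\to H^k_{\mathcal D}(X,\mathbb Z(p))$ is onto.*
2. *In the Čech model, $[x]*[y]=[xy]$ is well defined. In the current model, there is exactly one family of maps $*:\hat H^k(O)\times\hat H^l(O)\to\hat H^{k+l}(O)$, for $O\subset X$ open, satisfying (L1) and (L2). The products of the two models agree.*
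3. *For $\xi\in\hat H^k_p(X)$ and $\eta\in\hat H^l_q(X)$,*
$$\Pi_{p+q}(\xi*\eta)=\Pi_p\xi\cup\Pi_q\eta .$$

Thus, for any Čech representatives or any good current representatives, Beilinson's product is the class of
$$\bigl(rs,\ af+(-1)^k rb \bmod F^{p+q}\bigr).$$
Hao also writes it with $as+(-1)^keb$ in the second entry. The two expressions are equivalent because
$$\bigl(af+(-1)^krb\bigr)-\bigl(as+(-1)^keb\bigr)=(-1)^{k-1}d(ab).\tag{2}$$
In the term $eb$, only $b\bmod F^q$ matters, since $e\in F^p$. So the theorem contains both of Hao's formulas, their equivalence, and their agreement with Beilinson's product.

## 3. Proof

Formula (1) satisfies
$$D(xy)=(Dx)y+(-1)^kx(Dy),$$
both for Čech cochains and for currents with disjoint singular supports. This is clear in the first two entries. The third entry on the right is
$$(da-e+r)f+(-1)^k(dr)b+(-1)^{k-1}a\,df+r(db-f+s),$$
which equals $d\bigl(af+(-1)^krb\bigr)-ef+rs$, as required.

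In particular, (1) is a pairing of complexes $\mathcal A(\mathcal F)\otimes\mathcal A(\mathcal F')\to\mathcal A(\mathcal F'')$ whenever $\mathcal F\mathcal F'\subset\mathcal F''$. Write $\smile$ for the resulting cup products. One of them is a product $\hat H^k(X)\times\hat H^l(X)\to\hat H^{k+l}(X)$. We show that $\smile$ induces Beilinson's product, and then that $*$ equals $\smile$.

**Lemma 1.** *Part 1 of the theorem holds, and part 3 holds with $\smile$ in place of $*$.*

*Proof.* The chain map $\Pi_p:\mathcal S(F^p\mathcal E)\to\mathcal G(p)$ is onto. Its kernel is the shifted cone of $F^p\mathcal E\subset F^p\mathcal C$, which is acyclic. So $\Pi_p$ is a quasi-isomorphism, and every Deligne class comes from a global cocycle of $\mathcal S(F^p\mathcal E)$. Such a cocycle is a spark with $e\in F^p$. This proves part 1.

Define $j_p:\mathbb Z(p)\to\mathcal A(F^p\mathcal E)$ on integers $m$ and forms $\omega\in\Omega^i$ by
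$$j_p(m)=(m,0,0),\qquad j_p(\omega)=\begin{cases}(0,0,\omega)&\text{if }i<p-1,\\(0,d\omega,\omega)&\text{if }i=p-1.\end{cases}$$
It is a chain map, since $D$ sends these three triples to $(0,0,m)$, $(0,0,d\omega)$ and $0$. The composite $\Pi_pj_p$ is the inclusion $\mathbb Z(p)\subset\mathcal G(p)$. Hence $j_p$ is inverse to $\Pi_p$ on hypercohomology.

Write $j_p(\omega)=(0,e,\omega)$ and $j_q(v)=(s,f,b)$. Here $f=dv$ if $\deg v=q$, and $f=0$ otherwise. Then
$$j_p(m)\,j_q(v)=(ms,0,mb)=j_{p+q}(m\cup v),$$
$$j_p(\omega)\,j_q(v)=(0,ef,\omega f)=j_{p+q}(\omega\cup v).$$
For the last equality, note that $ef=d(\omega f)$ if both $\omega$ and $v$ have top degree, and $ef=0$ otherwise.

So $j$ takes $\cup$ to $\smile$, and its inverse $\Pi$ takes $\smile$ to $\cup$. The lemma follows by naturality of $\smile$ for the inclusions $\mathcal E^{\ge k}\supset F^p\mathcal E^{\ge k}\subset F^p\mathcal E$. ∎

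In the Čech model, the pairing (1) extends from $\mathcal A$ to all of $\mathcal S$. So (F2) gives $[x]\smile[y]=[xy]$, and that case is finished. From now on we work with currents.

**Lemma 2.** *If sparks $x,y$ have disjoint singular supports, then $[x]\smile[y]=[xy]$.*

*Proof.* Choose disjoint open sets $V\supset\operatorname{sing}x$ and $W\supset\operatorname{sing}y$. Let $\mathcal S_V\subset\mathcal S(\mathcal E^{\ge k})$ be the subcomplex of sheaves whose local sections have singular support in $V$. Its stalk is that of $\mathcal S$ at points of $V$, and that of $\mathcal A$ at all other points. Hence both inclusions
$$\mathcal A(\mathcal E^{\ge k})\subset\mathcal S_V\subset\mathcal S(\mathcal E^{\ge k})$$
are quasi-isomorphisms. Define $\mathcal S_W\subset\mathcal S(\mathcal E^{\ge l})$ in the same way.

Since $V\cap W=\emptyset$, formula (1) is a pairing of complexes of sheaves
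$$\mathcal S_V\otimes\mathcal S_W\to\mathcal S(\mathcal E^{\ge k+l})$$
that extends the pairing on $\mathcal A$. The sparks $x$ and $y$ are global cocycles of $\mathcal S_V$ and $\mathcal S_W$. Now apply (F2). ∎

**Lemma 3.** *There is an open set $U\subset X$ such that*

* *(a) the restriction $\hat H^{k+l}(X)\to\hat H^{k+l}(U)$ is injective;*
* *(b) for all $\xi\in\hat H^k(X)$ and $\eta\in\hat H^l(X)$, the classes $\xi|_U$ and $\eta|_U$ have representatives with disjoint singular supports.*

*Proof.* Put $m=k+l$ and triangulate $X$ smoothly. Let $K$ be the $(n-k)$-skeleton, and let $L$ be the $(n-l)$-skeleton of the dual cell decomposition. A simplex of the barycentric subdivision that lies in $K\cap L$ is a flag of simplices with dimensions in $[l,n-k]$. Therefore $K\cap L$ has dimension at most $n-m$, and is empty if $m>n$. Set
$$U=X\setminus(K\cap L).$$

(a) Since $U$ is dense, a class that vanishes on $U$ has $e=0$. The classes with $e=0$ form the group $\mathbb H^m(X,\mathcal S(0))$, and $\mathcal S(0)$ is quasi-isomorphic to $(\mathbb Z\to\mathbb C)$. As $\mathbb C/\mathbb Z$ is divisible, this group is
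$$H^{m-1}(X,\mathbb C/\mathbb Z)=\operatorname{Hom}\bigl(H_{m-1}(X,\mathbb Z),\mathbb C/\mathbb Z\bigr).$$
The same holds for $U$. By general position, every $(m-1)$-cycle can be pushed off $K\cap L$. So $H_{m-1}(U,\mathbb Z)\to H_{m-1}(X,\mathbb Z)$ is onto, which proves (a).

(b) By (F3), we can represent $\xi$ and $\eta$ by sparks $(r,e,a)$ and $(s,f,b)$ with $\operatorname{supp}r\subset K$ and $\operatorname{supp}s\subset L$. The sets $K\cap U$ and $L\cap U$ are disjoint and closed in $U$. Choose $\rho,\sigma\in C^\infty(U)$ with disjoint supports in $U$, such that $\rho=1$ near $K\cap U$ and $\sigma=1$ near $L\cap U$.

On $U\setminus K$, the current $da=e$ is smooth. Forms and currents have the same cohomology, so on this set $a=u+dc$ with $u$ smooth. The current $(1-\rho)c$ extends by zero to $U$. Then
$$\bigl(r,\ e,\ a-d((1-\rho)c)\bigr)$$
represents $\xi|_U$ and equals $(0,e,u)$ off $\operatorname{supp}\rho$. In the same way, $\eta|_U$ has a representative with singular support in $\operatorname{supp}\sigma$. ∎

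**End of the proof.** The product $\smile$ satisfies (L1) by (F2), and (L2) by Lemma 2. Let $*$ be any operation with these two properties. Given $\xi$ and $\eta$, take $U$ and representatives $x,y$ on $U$ as in Lemma 3. Then
$$(\xi*\eta)|_U=[xy]=(\xi\smile\eta)|_U .$$
Lemma 3(a) gives $\xi*\eta=\xi\smile\eta$, and the same argument applies on every open subset of $X$. So the product is $\smile$ in both models, which proves part 2. Parts 1 and 3 follow from Lemma 1. ∎

**Remark.** The wedge products in [HLZ] are formed from locally flat currents. These form a fine resolution of $\mathbb C$ containing $\mathcal E$ and $\mathcal I$. So $a$, $b$ and $c$ in Lemma 3 can be chosen locally flat, and the proof needs (L2) only for such representatives.

## 4. Two complements

Neither complement is used above. They recover two further results of [H].

### The ring of characters of level $p$ [H, Theorems 3.6 and 4.3]

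Hao's full group of level $p$ spark classes is obtained by reading both $a$ and $e$ modulo $F^p$. It is the $k$-th hypercohomology of the quotient of $\mathcal S(\mathcal E^{\ge k}+F^p\mathcal E)$ by the acyclic cone in Lemma 1. It therefore equals $\mathbb H^k(X,\mathcal S(\mathcal E^{\ge k}+F^p\mathcal E))$.

This complex has the same $k$-cocycles as $\mathcal S(\mathcal E^{\ge k})$. Its additional coboundaries are $(0,dg,g)$ with $g\in F^p\mathcal E^{k-1}(X)$. So the level $p$ group is the quotient of $\hat H^k(X)$ by these classes. By (1) and (2), multiplying such a class on either side replaces $g$ by $gf$ or $\pm eg$, which is again smooth and in $F^p$. Hence these classes form an ideal.

### The Whitney formula [H, Theorem 8.4]

As in [H], we use the Cheeger–Simons classes $\hat c_k(\nabla)\in\hat H^{2k}(X)$ of a complex vector bundle with connection [CS]. Their smooth components $e$ are the Chern forms, and the total class is multiplicative for direct sums of connections. They satisfy
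$$\hat c_k(\nabla+\theta)-\hat c_k(\nabla)=[(0,dT,T)],\qquad T=k\int_0^1C_k(\theta,R_t,\dots,R_t)\,dt,$$
where $C_k$ is the polarized Chern polynomial and $R_t$ is the curvature of $\nabla+t\theta$.

Let $E$ be holomorphic, and call $\nabla$ *compatible* if $\nabla^{0,1}=\bar\partial_E$. Its curvature then lies in $F^1$, so $\hat c_k(\nabla)\in\hat H^{2k}_k(X)$. For two compatible connections, $\theta$ and $R_t$ lie in $F^1$, so $T\in F^k$. Thus
$$c^{\mathcal D}_k(E)=\Pi_k\hat c_k(\nabla)$$
is independent of the compatible connection, as in [H] and [DHZ].

Let $0\to E'\to E\to E''\to0$ be an exact sequence of holomorphic bundles. In a smooth splitting,
$$\bar\partial_E=(\bar\partial_{E'}\oplus\bar\partial_{E''})+\theta,$$
where $\theta$ is a $(0,1)$-form with values in $\operatorname{Hom}(E'',E')$. Let $\nabla=\nabla'\oplus\nabla''$ be a direct sum of compatible connections. Then $\nabla+\theta$ is compatible on $E$.

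Each $R_t$ is block upper triangular, and $\theta$ is strictly block upper triangular. The characteristic polynomial of a block triangular matrix depends only on its diagonal blocks, so $T=0$. Hence $\hat c(\nabla+\theta)=\hat c(\nabla')*\hat c(\nabla'')$, and the theorem gives
$$c^{\mathcal D}(E)=c^{\mathcal D}(E')\cup c^{\mathcal D}(E'').$$
The use of a triangular connection is standard; see for example [IS]. It replaces the computation with Hermitian connections in [H, §8].
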